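\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ubd}{\overline{\dim}_{\mathrm{B}}\,}
\newcommand{\as}{\dim_{\mathrm{A}}^{\theta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Assouad spectra of sequences and spirals]{Assouad spectra of sequences and spirals:\\ one short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fraser and Yu proved that the Assouad spectrum is as large as the upper box dimension permits for two families of sets: decreasing sequences with decreasing gaps, and convex differentiable spirals with monotonic winding and upper box dimension greater than $1$. We prove both theorems by one short argument. A geometric series shows that there are infinitely many small gaps, and each small gap forces the set to fill a ball about the origin.

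The argument needs neither convexity nor differentiability. It also gives a sharp form of Fraser and Yu's obstruction to unwinding a spiral by a bi-H\"older map.
\end{abstract}

\maketitle

\tableofcontents

\section{The Assouad spectrum, summary of results, and organisation}

The Assouad dimension of a set measures how many balls of radius $r$ it takes to cover the thickest part of the set of radius $R$, over all pairs of scales $r<R$. It is best known for its role in embedding theory \cite{Assouad}, and its place in fractal geometry is described in \cite{book}. Fraser and Yu \cite{FY} refined it by imposing the relation $R=r^\theta$ for a fixed $\theta\in(0,1)$. The resulting \emph{Assouad spectrum} lies between the upper box and Assouad dimensions, and for a bounded set $F\subseteq\mathbb{R}^d$ it satisfies
\begin{equation}\label{upper}
\as F\ \leq\ \frac{\ubd F}{1-\theta}\wedge d.
\end{equation}

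Alongside the general theory, \cite{FY} contains two main theorems that determine the spectrum exactly. They say that equality holds in \eqref{upper} for decreasing sequences with decreasing gaps \cite[Theorem 6.2]{FY} and for a large class of spirals \cite[Theorem 7.2]{FY}. The second leads to the main result there on unwinding spirals \cite[Corollary 7.3]{FY}. These three statements are the subject of this paper.

The formula for sequences complements the Assouad dimension dichotomy of Garc\'ia, Hare and Mendivil \cite{GHM}, and Garc\'ia and Hare \cite{GH} used it to find the quasi-Assouad dimension of such sets. Generalised Assouad dimensions of these sequences are studied in \cite{BRT}. Spectra have also been computed for polynomial spirals \cite{winding}, elliptical polynomial spirals \cite{BFF} and polynomially concentric spheres \cite{spheres}, where the radii are given by a power law. For the two general formulae, the only earlier proofs we know are the original ones.

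Those proofs are separate, but both start from the same alternative: either the set fills a large ball about the origin at arbitrarily fine scales, or its gaps are eventually bounded below by a power of the distance to the origin. The first case is quick, and nearly all the work goes into the second. There one solves a difference or differential inequality, estimates covering numbers between two radii, and splits into cases again. Finally, continuity and a further regularity property of the spectrum are used to reach all $\theta$.

We keep this alternative, and the use of a filled ball, from \cite{FY}. Our observation is that \emph{the second case never occurs}, because it would make the box dimension too small. To see this we cover a central ball and the remaining turns separately, as is standard for spirals, see \cite{Tricot} and \cite[Theorem 4.2]{winding}. We obtain the following.
\begin{enumerate}
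\item The formulae for sequences and for spirals have a common proof, which treats all $\theta$ at once and uses nothing about the spectrum beyond its definition, see Theorems \ref{seq} and \ref{spiral}.
\item For spirals, convexity and differentiability can be dropped, and monotonic winding is needed along only one ray, see Theorem \ref{spiral}.
\item The restriction on bi-H\"older unwinding follows directly, in a stronger and sharp form, see Theorem \ref{unwind}.
\end{enumerate}
Section \ref{notation} fixes notation, Section \ref{main} contains the whole proof of the two formulae, and Section \ref{unwinding} treats unwinding. We end with two questions in Section \ref{open}.

\section{Notation and preliminaries}\label{notation}

We write $a\wedge b=\min\{a,b\}$. The notation $u\lesssim v$, or $v\gtrsim u$, means that $u\leq Cv$ for a constant $C$ that may depend on the set, the map and the exponents under discussion, but not on points, scales or indices. Balls $B(x,R)$ are closed, and $N(E,r)$ is the least number of balls of radius $r$ that cover $E$. For a non-empty bounded set $F\subseteq\mathbb{R}^d$ and $\theta\in(0,1)$, the upper box dimension and the Assouad spectrum are
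\[
\ubd F=\limsup_{r\to0}\frac{\log N(F,r)}{\log(1/r)},
\qquad
\as F=\limsup_{r\to0}\ \sup_{x\in F}\frac{\log N\big(B(x,r^\theta)\cap F,r\big)}{(1-\theta)\log(1/r)}.
\]
The bound \eqref{upper} is immediate, since $N\big(B(x,r^\theta)\cap F,r\big)$ is at most $N(F,r)$ and is also $\lesssim(r^\theta/r)^d$.

\section{Sequences and spirals with decreasing gaps}\label{main}

Let $1\geq a_0\geq a_1\geq\cdots$ be a sequence tending to $0$. We say that it has \emph{decreasing gaps} if $g_n=a_n-a_{n+1}$ is non-increasing in $n$.

\begin{thm}[Fraser and Yu]\label{seq}
If $(a_n)$ has decreasing gaps and $F=\{0\}\cup\{a_n:n\geq0\}$, then for every $\theta\in(0,1)$
\[
\as F\ =\ \frac{\ubd F}{1-\theta}\wedge1.
\]
\end{thm}

A \emph{spiral} is a set
\[
F=\{0\}\cup\{\phi(u)e^{iu}:u\geq0\}\subseteq\mathbb{C},
\]
where $\phi$ is continuous and non-increasing, $\phi(0)=1$, and $\phi(u)\to0$ as $u\to\infty$. We say that the spiral has \emph{decreasing gaps} if the sequence $a_n=\phi(2\pi n)$ does. This is implied by the \emph{monotonic winding} condition of \cite{FY}, which asks that $\phi(u)-\phi(u+2\pi)$ decrease in the real variable $u$. The next theorem therefore contains \cite[Theorem 7.2]{FY}.

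\begin{thm}\label{spiral}
If $F$ is a spiral with decreasing gaps and $\ubd F>1$, then for every $\theta\in(0,1)$
\[
\as F\ =\ \frac{\ubd F}{1-\theta}\wedge2.
\]
\end{thm}

\subsection{Proof of Theorems \ref{seq} and \ref{spiral}}

In both cases $F=\{0\}\cup\bigcup_{n\geq0}T_n$ lies in a $d$-dimensional space $X$. For a sequence, take $d=1$, $X=[0,\infty)$ and $T_n=\{a_n\}$. For a spiral, take $d=2$, $X=\mathbb{C}$ and the full turn
\[
T_n=\{\phi(u)e^{iu}:2\pi n\leq u\leq2\pi(n+1)\}.
\]
We use two properties of these pieces:
\begin{enumerate}
\item[(a)] $T_n$ lies in $\{x:a_{n+1}\leq|x|\leq a_n\}$ and meets every ray from the origin in $X$;
\item[(b)] $N(T_n,r)\lesssim(a_n/r)^{d-1}$ whenever $0<r\leq a_n$.
\end{enumerate}
Only (b) for spirals needs comment. For $u<v$ in $[2\pi n,2\pi(n+1)]$ we have
\[
|\phi(u)e^{iu}-\phi(v)e^{iv}|\leq\phi(u)-\phi(v)+a_n(v-u),
\]
so $T_n$ is a curve of length at most $g_n+2\pi a_n\leq8a_n$.

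Write $B=\ubd F$. If $B=0$ then \eqref{upper} proves Theorem \ref{seq}, so in both theorems we may assume that $B>d-1$. All the gaps are then positive. Indeed, $g_m=0$ would give $a_n=0$ for all $n\geq m$, and so $B\leq d-1$ by (b).

\begin{lma}\label{gaps}
Let $d-1<s<B$ and put $p=d/(d-s)$. Then $g_n\leq a_n^p$ for infinitely many $n$.
\end{lma}

\begin{proof}
Note that $p>d$. If the claim fails, then there is $c>0$ such that $g_n\geq c\,a_n^p$ for all $n$. For $0<t\leq1$, the terms $a_n$ lying in $(t,2t]$ are then at least $ct^p$ apart, so there are $\lesssim t^{1-p}$ of them.

Let $0<r<1$ and $\rho=r^{1/p}$. The pieces $T_n$ with $a_n\leq\rho$ lie in $B(0,\rho)$. Group the others according to the interval $(2^k\rho,2^{k+1}\rho]$ containing $a_n$, and cover each of them using (b). Since $\rho^{1-p}=\rho/r$ and $p>d$,
\begin{align*}
N(F,r)\ &\lesssim\ \Big(\frac{\rho}{r}\Big)^d+\sum_{k\geq0}(2^k\rho)^{1-p}\Big(\frac{2^k\rho}{r}\Big)^{d-1}\\
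&=\ \Big(\frac{\rho}{r}\Big)^d\Big(1+\sum_{k\geq0}2^{k(d-p)}\Big)\ \lesssim\ \Big(\frac{\rho}{r}\Big)^d\ =\ r^{-s}.
\end{align*}
This gives $B\leq s$, a contradiction.
\end{proof}

Now fix $\theta\in(0,1)$ and take $s,p$ as in the lemma. For a large $n$ with $g_n\leq a_n^p$, set
\[
r=a_n^p,\qquad R=a_n\wedge r^\theta.
\]
Then $(R/r)^d=r^{-s}\wedge r^{-d(1-\theta)}$, and in particular $r\leq R/2$ once $n$ is large.

Any non-zero $x\in X\cap B(0,R/2)$ satisfies $a_{k+1}<|x|\leq a_k$ for some $k\geq n$. By (a), the ray through $x$ meets $T_k$ within distance $g_k\leq g_n\leq r$ of $x$, and hence at a point of $F\cap B(0,R)$. So if we cover $F\cap B(0,R)$ by balls of radius $r$ and double their radii, we cover $X\cap B(0,R/2)$. Comparing $d$-dimensional volumes gives
\[
N\big(B(0,r^\theta)\cap F,r\big)\ \geq\ N\big(B(0,R)\cap F,r\big)\ \gtrsim\ (R/r)^d\ =\ r^{-s}\wedge r^{-d(1-\theta)}.
\]
This holds for arbitrarily small $r$, so
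\[
\as F\ \geq\ \frac{s}{1-\theta}\wedge d.
\]
Letting $s\nearrow B$ and recalling \eqref{upper} proves both theorems. \qed

\begin{rem}
Given (a), (b) and decreasing gaps, the proof works in $X=\mathbb{R}^d$ for any $d$. For example, equality holds in \eqref{upper} for a union of concentric round spheres and their centre, provided the radii have decreasing gaps and the union has upper box dimension greater than $d-1$. For polynomial radii see \cite{spheres}.
\end{rem}

\section{An obstruction to unwinding}\label{unwinding}

A logarithmic spiral can be straightened by a bi-Lipschitz map \cite{KNS}, while sub-exponential decay of the radii prevents this \cite{FP}. For bi-H\"older maps, Fraser and Yu combined their formula for spirals with a distortion theorem for the spectrum to restrict the possible exponents. Lemma \ref{gaps} gives a better restriction directly. For polynomial spirals the following result is due to Fraser \cite[Theorem 2.2]{winding}, and we borrow his idea of adding up the lengths of the images of the turns. H\"older parametrisations of more general spirals are studied in \cite{CV}.

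\begin{thm}\label{unwind}
Let $F$ be a spiral with decreasing gaps and $B=\ubd F>1$. Suppose that $0<\alpha\leq1\leq\beta$ and that $f:F\to\mathbb{R}$ satisfies
\[
|x-y|^\beta\ \lesssim\ |f(x)-f(y)|\ \lesssim\ |x-y|^\alpha\qquad(x,y\in F).
\]
Then $B<2$ and
\[
\beta\ \geq\ \alpha+\frac{B}{2-B}.
\]
\end{thm}

Since $B/(2-B)>B$, this implies the bound $\beta\geq\alpha+B(1-\alpha/2)$ of \cite[Corollary 7.3]{FY}.

\begin{proof}
Let $1<s<B$ and $p=2/(2-s)$, and use Lemma \ref{gaps} to choose a large $n$ with $g_n\leq a_n^p$. For each integer $j$ with $0\leq j\leq a_n^{1-p}/2$ we have
\[
a_{n+j}\geq a_n-jg_n\geq a_n/2.
\]
The turn $T_{n+j}$ is connected and contains both $a_{n+j}$ and a negative real number. Therefore $f(T_{n+j})$ is an interval of length $\gtrsim a_n^\beta$.

These turns lie in $B(0,a_n)$, so their images lie in a common interval of length $\lesssim a_n^\alpha$. No point belongs to more than two of the images, by (a) and the injectivity of $f$. Adding up lengths gives $a_n^{1-p}a_n^\beta\lesssim a_n^\alpha$. Since $a_n$ can be arbitrarily small,
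\[
\beta\ \geq\ \alpha+p-1\ =\ \alpha+\frac{s}{2-s}.
\]
Letting $s\nearrow B$ gives both conclusions.
\end{proof}

No better bound in terms of $\alpha$ and $B$ is possible. For $0<q<1$, the spiral with $\phi(u)=(1+u)^{-q}$ has $B=2/(1+q)$, so that $B/(2-B)=1/q$. For each $\alpha\in(0,1]$ it can be mapped onto a line segment with exponents $\alpha$ and $\beta=\alpha+1/q$. These facts are \cite[Theorem 4.2 and Corollary 2.4]{winding}, where the second is stated for the inverse map.

\section{Open problems and further work}\label{open}

For spirals, the series in Lemma \ref{gaps} converges precisely when $s>1$. This restriction reflects a real change in behaviour. If $\phi(u)=(1+u)^{-q}$ with $q>1$, then the box dimension is $1$ and the spectrum is $\big(1+\frac{\theta}{q(1-\theta)}\big)\wedge2$, see \cite[Theorem 4.4]{winding}, so the formula in Theorem \ref{spiral} fails. Fraser and Yu asked what happens for general spirals of box dimension $1$. We have not pursued this, but the polynomial case suggests a more specific question.

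\begin{ques}
For a spiral with decreasing gaps and box dimension $1$, is the Assouad spectrum determined by the upper box dimension of $\{a_n:n\geq0\}$?
\end{ques}

Theorem \ref{unwind} is sharp for polynomial spirals, but its proof uses only the scales at which the gaps are smallest relative to the radius. Other scales might impose further restrictions.

\begin{ques}
Which spirals with monotonic winding and $1<B<2$ can be unwound with exponents $\alpha$ and $\beta$ whenever $0<\alpha\leq1$ and $\beta>\alpha+B/(2-B)$?
\end{ques}

\end{document}
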